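\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}

\title{Cost Prophet Inequalities for Matroids without Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer must assemble a basis of a matroid from offers that arrive one at a time, and is compared with a prophet who pays for the cheapest basis. Livanos and Mehta showed that, for a single item and many I.I.D.\ costs with monotone hazard rate (MHR), the buyer can pay at most twice as much as the prophet. For general distributions no bounded ratio is possible.

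We prove a constant-factor cost prophet inequality for \emph{every matroid}, \emph{every arrival order} and \emph{every log-concave joint distribution} of nonnegative costs. The costs may be non-identical and arbitrarily strongly correlated, and the algorithm need not know the order. The same constant holds for independent, non-identical MHR costs. The result extends to Borell's heavy-tailed $\kappa$-concave distributions exactly when $\kappa>-1$, the boundary being the equal-revenue distribution. We also prove a constant-factor matroid prophet inequality for log-concave \emph{rewards}.

The algorithm runs one copy of itself at each price level, and each copy insures against the eventual failures of a cheaper copy. The analysis reveals each cost one bit at a time, which lets a Brunn--Minkowski inequality take the place of independence.
\end{abstract}

\section{Introduction}

The prophet inequality of Krengel, Sucheston and Garling \cite{KS77} says that a gambler who inspects independent rewards in sequence can secure half of their expected maximum. Kleinberg and Weinberg \cite{KW12} showed that the same holds when the gambler may keep any independent set of a matroid. Their theorem needs no assumption on the individual distributions or on the order, and it is a basic tool in the design of posted-price mechanisms.

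Much less is known when the numbers are \emph{costs} and a feasible set \emph{must} be bought. Think of a company that has to connect its sites by a spanning tree, and that receives expiring quotes for the possible links. The quotes are not identically distributed, since some links are longer than others. They are not independent either, since they all depend on the prices of labor and materials.

Formally, the elements $1,\dots,n$ of a matroid have costs $X_1,\dots,X_n\ge0$ drawn from a known joint distribution. Each cost is revealed when its element arrives, and the element is then bought or lost. An algorithm is \emph{$\alpha$-competitive} if it buys a basis almost surely and its cost $\alg$ satisfies
\[
\E[\alg]\le\alpha\cdot\opt,\qquad\text{where}\quad \opt=\E\Big[\min_{B\text{ a basis}}\ \sum_{e\in B}X_e\Big].
\]

Even in rank one, some assumption on the distribution is needed \cite{EHLM17,LM22}. Livanos and Mehta \cite{LM22} found the right assumption for I.I.D.\ costs and a single item. The ratio is governed by the growth of the cumulative hazard rate, and for the MHR distributions they treat it is asymptotically at most $2$. This leaves the following question.

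\begin{center}\em
Is there a cost prophet inequality with the scope of the matroid prophet inequality,\\
covering all matroids, non-identical costs and adversarial order?\\
If so, does it need independence?
\end{center}

We show that there is one, and that it does not.

\subsection{Overview of our Contributions and Techniques}

\paragraph{Log-Concave Costs.}
Our assumption is that the \emph{joint} distribution is log-concave, a multivariate form of MHR. Examples are the uniform distribution on any convex body in $\R_+^n$, a Gaussian with any covariance conditioned on $\R^n_+$, and any nonnegative linear image of independent uniform or exponential variables. Degenerate distributions are allowed, so some costs may be constant or determined by the others.

\begin{theorem}\label{thm:main}
For every matroid and every log-concave distribution of costs on $\R_+^n$, there is an online algorithm that is $500$-competitive for every fixed arrival order. The algorithm is not told the order.
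\end{theorem}

To our knowledge, no constant was known for log-concave costs even in rank one, nor for general matroids even with I.I.D.\ exponential costs. We have not optimized the constant, which is at least $2$ by \cite{LM22}. The theorem is information-theoretic, and we make no claim about running time.

\paragraph{Heavier Tails.}
Theorem~\ref{thm:main} is the case $\kappa=0$, $p=1$ of a more general statement. In a \emph{$(\kappa,p)$-instance} (Definition~\ref{def:instance}), each element reveals a signal. The signals are jointly $\kappa$-concave, and each cost grows at most like the $p$-th power of its signal. For $\kappa<0$ this includes multivariate Pareto distributions with tail index $-1/\kappa$.

\begin{theorem}\label{thm:general}
Let $p>0$ and $-1/p<\kappa\le0$. There is a constant $C(\kappa,p)$, with $C(0,1)=500$, such that every $(\kappa,p)$-instance on every matroid admits an algorithm that is $C(\kappa,p)$-competitive for every fixed order, without being told the order. For $\kappa=-1/p$ no such constant exists, even for two elements and rank one.
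\end{theorem}

For independent costs this gives a condition in the language of \cite{LM22}. Let $F_i$ be the distribution function of $X_i$, and let $H_i=-\ln(1-F_i)$ be its cumulative hazard rate.

\begin{corollary}\label{cor:indep}
Suppose that the costs are independent and that, for some $d>0$, every $H_i(x)/x^d$ is nondecreasing. Then the ratio $C(0,1/d)$ is achievable for every matroid and every order. In particular, the ratio $500$ is achievable for independent, non-identical MHR costs.
\end{corollary}

The dependence on $d$ is unavoidable already for one item and I.I.D.\ costs \cite{LM22}.

\paragraph{Rewards.}
Under arbitrary correlations, the gambler may get only a $1/n$ fraction of the prophet's reward \cite{HK92}. Log-concavity removes this obstacle too.

\begin{theorem}\label{thm:rewards}
For every matroid and every log-concave distribution of rewards on $\R_+^n$, there is an online algorithm whose expected reward is at least $1/14$ of the expected maximum weight of an independent set. This holds for every fixed order, and the algorithm is not told the order.
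\end{theorem}

\paragraph{The Two Hypotheses.}
In Theorem~\ref{thm:main}, it is not enough to constrain the marginals, and matroids cannot be replaced by arbitrary constraints.

\begin{proposition}\label{prp:limits}
(a) There are rank-one instances in which every $X_i$ is uniform on an interval and every algorithm has ratio $\Omega(\sqrt n)$.
(b) For buying a path between two given vertices of a graph with $n$ edges and I.I.D.\ exponential costs, every algorithm can have ratio $\Omega(n^{1/6})$.
\end{proposition}

\paragraph{Techniques.}
Log-concavity gives a tail bound. If an element is likely to be spanned by the remaining offers of cost at most $s$, then it is overwhelmingly likely to be spanned by those of cost at most $16s$. It is therefore tempting to reject any offer that is far above its likely replacement cost. Each such rejection carries a small risk, but there may be arbitrarily many of them, and every new observation can renew the risk. Three ideas control the total.

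First, we keep a set $A_k$ for each price $t_k=2^kt_0$. Level $k$ declines an affordable element only if it is likely to be spanned, given what level $k$ already holds, by the \emph{final} set of a cheaper level. For a declined element, the probability that this forecast fails is a supermartingale. Hence most forecasts are never called into doubt.

Second, the analysis reveals each cost by repeated bisection at its conditional median. This preserves log-concavity, and no conditional probability more than doubles in one step. So we can catch a forecast at the moment it becomes doubtful, while its failure probability is still at most $1/2$. At that moment the tail bound applies.

Third, we charge a doubtful forecast only for the rank that it puts at risk. This rank is in turn bounded by the rank that cheaper levels fail to buy. The result is a contracting recurrence over the price levels, with no union bound over elements or cuts.

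\paragraph{Application to Procurement.}
Because perfect correlation is allowed, Theorem~\ref{thm:main} covers sellers who offer several units at a common unit cost, under any integer polymatroid constraint. Indeed, there is a matroid on the individual units in which a set is independent exactly when its vector of counts lies in the polymatroid \cite{Hel74}, and duplicating coordinates preserves log-concavity.

For independent costs and a known order, the optimal algorithm buys an element exactly when its cost is at most the difference of two continuation values. Thus Corollary~\ref{cor:indep} yields a sequential posted-price mechanism whose expected social cost is within a constant of optimal. For correlated costs we make no claim about incentives.

\subsection{Related Work}

The closest work is that of Livanos and Mehta \cite{LM22}, who later treated I.I.D.\ costs, including multiple units, through extreme value theory \cite{LM24}. In their settings, their asymptotic constants are much sharper than ours. Qin, Vardi and Wierman \cite{QVW24} study fractional procurement. Recent papers circumvent the impossibility results for one item by bounding the costs \cite{LW26}, allowing several selections \cite{ABF26}, or adding copies of the instance \cite{AB26}. Frieze and Pegden \cite{FP18} buy structures in the complete graph with I.I.D.\ uniform costs. They obtain constant expected cost for spanning trees and polynomial gaps for paths. Proposition~\ref{prp:limits}(b) is a simple instance of the latter phenomenon.

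For correlated rewards, known guarantees assume negative dependence \cite{RSC87}, pairwise independence \cite{CGLW21,GHKL24}, a common additive term \cite{CFJ26}, sparse linear correlations \cite{ISW20}, or a Markov random field of bounded weighted degree \cite{CO21,LPS24}. Pairwise independence does not suffice for general matroids \cite{DKP24}. Theorem~\ref{thm:rewards} restricts the shape of the distribution instead of the strength of the dependence. For example, in the linear model of \cite{ISW20} with log-concave features, its ratio does not depend on sparsity.

Our tail bound follows from the inequalities of Pr\'ekopa \cite{Pre71} and Borell \cite{Bor74,Bor75}. In the log-concave case it is the multivariate increasing failure rate average property of Block and Savits \cite{BS80,Sav85}. The bisection uses Rosenblatt's conditional quantiles \cite{Ros52}, and revealing a log-concave vector gradually is in the spirit of stochastic localization \cite{Eld13}. Testing whether an element is likely to be spanned is familiar from online contention resolution \cite{FSZ16}. Charging an accepted reward for the value that it removes from the matroid follows \cite{KW12}.

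\paragraph{Organization.}
Section~\ref{sec:prelim} sets up the model and two probabilistic lemmas. Section~\ref{sec:cost} presents and analyzes the algorithm for costs, and Section~\ref{sec:rewards} treats rewards. Section~\ref{sec:conclusion} lists open problems. The appendices contain background on concave measures, the counterexamples and the remaining proofs.

\section{Preliminaries}\label{sec:prelim}

The matroid has ground set $[n]$, rank function $\rk$, closure operator $\cl$ and rank $r\ge1$. The \emph{deficiency} of a set $T$ is $r-\rk(T)$. Until Section~\ref{sec:order}, the arrival order is $1,\dots,n$ and is known. For $x>0$, let
\[
W_i(x)=\{f\ge i: X_f\le x\},\qquad D(x)=r-\rk(W_1(x)).
\]
The greedy basis has exactly $D(x)$ elements of cost greater than $x$, so
\begin{equation}\label{eq:opt}
\opt=\int_0^\infty \E[D(x)]\,dx .
\end{equation}

\paragraph{Concave Instances.}
Let $\kappa\le 0$. A probability measure $\nu$ is \emph{$\kappa$-concave} if
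\[
\nu(C)\ge\big(\theta\,\nu(A)^\kappa+(1-\theta)\,\nu(B)^\kappa\big)^{1/\kappa}
\]
for all $\theta\in(0,1)$ and all Borel sets with $C\supseteq\theta A+(1-\theta)B$ and $\nu(A),\nu(B)>0$. For $\kappa=0$ the right side is read as $\nu(A)^\theta\nu(B)^{1-\theta}$, and $\nu$ is called \emph{log-concave}.

\begin{definition}\label{def:instance}
In a \emph{$(\kappa,p)$-instance}, a vector of signals $S\in\R_+^n$ has a $\kappa$-concave distribution, and $X_i=\varphi_i(S_i)$. Each known function $\varphi_i:\R_+\to\R_+$ is nondecreasing and satisfies $\varphi_i(\lambda z)\le\lambda^p\varphi_i(z)$ for all $\lambda\ge1$ and $z\ge0$. The algorithm observes $S_i$ when $i$ arrives.
\end{definition}

The reader may keep in mind the case $X=S$, $\kappa=0$, $p=1$. We assume $\kappa>-1/p$, and for $\lambda\ge1$ we define
\[
g(\lambda)=\begin{cases}2^{\,1-\lambda^{1/p}}&\text{if }\kappa=0,\\ (1-2^\kappa)^{1/\kappa}\,\lambda^{1/(\kappa p)}&\text{if }\kappa<0,\end{cases}
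\qquad\qquad G=\sum_{j\ge0}2^jg(2^j).
\]
The assumption $\kappa>-1/p$ is exactly what makes $G$ finite.

\paragraph{Revealing a Signal by Bisection.}
Let $\F_i=\sigma(S_1,\dots,S_i)$. Given $\F_{i-1}$, the signal $S_i$ either is constant or has a continuous distribution function $\Phi_i$ (Appendix~\ref{app:background}). Put $Y_i=0$ in the first case and $Y_i=\Phi_i(S_i)$ in the second. For $j\ge0$, let $\F_{i,j}$ be generated by $\F_{i-1}$ and the first $j$ binary digits of $Y_i$. Also put $\F_{n+1,0}=\F_n$.

We call these pairs $(i,j)$ \emph{stages} and order them lexicographically, which is a well-ordering. The decision on element $i$ is made after all stages $(i,j)$, using $\F_i=\F_{i+1,0}$. Stages appear only in the analysis.

\begin{lemma}\label{lem:bisect}
For every event $Z$, every $i\le n$ and every $j\ge0$, almost surely:
\begin{enumerate}
\item[(a)] $\Pr[Z\mid\F_{i,j+1}]\le2\Pr[Z\mid\F_{i,j}]$;
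\item[(b)] $\Pr[Z\mid\F_{i,j}]\to\Pr[Z\mid\F_{i+1,0}]$ as $j\to\infty$;
\item[(c)] given $\F_{i,j}$, the distribution of $(S_i,\dots,S_n)$ is $\kappa$-concave.
\end{enumerate}
\end{lemma}

\paragraph{The Tail Bound.}
A set $Q$ in the nonnegative orthant is \emph{increasing} if $y\in Q$ and $y'\ge y$ imply $y'\in Q$.

\begin{lemma}\label{lem:tail}
Fix a stage $(i,j)$ and an increasing Borel set $Q$, which may depend on $\F_{i,j}$. For $x>0$, let $q(x)=\Pr[(X_i,\dots,X_n)\in xQ\mid\F_{i,j}]$. If $q(x)\le1/2$, then $q(\lambda x)\le g(\lambda)\,q(x)$ for all $\lambda\ge1$.
\end{lemma}

In particular, the lemma applies to
\[
q(x)=\Pr\big[u\notin\cl(B\cup W_i(x))\mid\F_{i,j}\big]
\]
whenever the element $u$ and the set $B$ are known at stage $(i,j)$. Here $Q$ consists of the vectors $y$ with $u\notin\cl(B\cup\{f\ge i:y_f\le1\})$. Applied to single coordinates, the lemma also shows that all costs have finite means, so $\opt<\infty$.

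\section{Constant Approximation via Price Levels}\label{sec:cost}

If $\opt=0$, it suffices to buy zero-cost elements greedily. So we assume $\opt>0$.

\subsection{The Algorithm}

Let $t_0=\opt/(20r)$ and $t_k=2^kt_0$ for all integers $k$. Choose an integer $m\ge1$ such that
\[
\eta:=2^mg(2^m)(1+4G)\le1/2.
\]
This is possible because $G<\infty$. We define sets $A_k$, with $A_k=\emptyset$ for $k<0$. The symbol $A_k$ always denotes the \emph{final} set, and $A_k^{<e}$ denotes its elements that arrive before $e$.

\medskip
\noindent\textbf{Algorithm 1.} When $e$ arrives, do the following for $k=0,1,2,\dots$
\begin{enumerate}
\item If $e\in A_{k-1}$, put $e$ in $A_k$.
\item Otherwise, if $X_e\le t_k$, put $e$ in $A_k$ when
\[
\Pr\big[e\notin\cl(A_{k-m}\cup A_k^{<e})\mid\F_e\big]>\tfrac1{16}.
\]
If this test fails, we say that level $k$ \emph{waives} $e$.
\end{enumerate}
Buy $e$ if it belongs to some $A_k$ and is not spanned by earlier purchases.
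\medskip

The definition is by induction on $k$. Once the lower levels are defined, $A_{k-m}$ is a known function of $S$, so the probability in Step 2 is well defined. Membership of $e$ in each $A_k$ is determined by $\F_e$, so the algorithm is online.

The sets $A_k$ are nested, and all elements of $A_k$ cost at most $t_k$. Hence
\begin{equation}\label{eq:contain}
A_c\subseteq A_k^{<i}\cup W_i(t_c)\qquad\text{for all }c\le k\text{ and all }i.
\end{equation}
Let $\Delta_k=r-\rk(A_k)$ and $\delta_k=\E[\Delta_k]$. Note that $\delta_k=r$ for $k<0$.

\begin{lemma}\label{lem:cost}
Algorithm 1 satisfies $\E[\alg]\le16\sum_{k\ge0}t_k(\delta_{k-m}-\delta_k)$.
\end{lemma}
\begin{proof}
Add the elements of $A_k$ to $A_{k-m}$ in arrival order. This shows that
\begin{equation}\label{eq:count}
\big|\{e\in A_k: e\notin\cl(A_{k-m}\cup A_k^{<e})\}\big|=\Delta_{k-m}-\Delta_k.
\end{equation}
Given $\F_e$, an element $e\in A_k\setminus A_{k-1}$ is counted here with probability more than $1/16$. Thus $\E|A_k\setminus A_{k-1}|\le16(\delta_{k-m}-\delta_k)$. Every purchased element lies in some $A_k\setminus A_{k-1}$ and then costs at most $t_k$.
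\end{proof}

The heart of the proof is that the deficiency of level $k$ exceeds its unavoidable value $D(t_k)$ by only a small multiple of the deficiencies of cheaper levels.

\begin{lemma}\label{lem:recurrence}
For every $k\ge0$,
\[
\delta_k\le\E[D(t_k)]+g(2^m)\Big(\delta_{k-m}+2\sum_{j\ge0}g(2^j)\,\delta_{k-m-1-j}\Big).
\]
\end{lemma}

\subsection{Bounding the Deficiency}

This section proves Lemma~\ref{lem:recurrence}. Fix $k\ge0$, and write $s=t_{k-m}$ and $t=t_k$. ``Waived'' always refers to level $k$.

\subsubsection{When a Waiver Expires}

For a waived element $u$ and a stage $(i,j)$ with $i>u$, define
\[
\pi_u(i,j)=\Pr\big[u\notin\cl(A_{k-m}\cup A_k^{<i})\mid\F_{i,j}\big].
\]
We say that $u$ \emph{expires} at the first such stage with $\pi_u>1/4$, if there is one. It is \emph{live} from the moment it is waived until it expires.

\begin{lemma}\label{lem:expiry}
Almost surely, every waived element $u$ satisfies the following.
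\begin{enumerate}
\item[(a)] If $u$ expires at stage $(i,j)$, then $j\ge1$ and $\pi_u(i,j)\le1/2$.
\item[(b)] $\Pr[u\text{ expires}\mid\F_u]\le1/4$.
\item[(c)] If $u$ never expires, then $u\in\cl(A_k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $u$ is waived, $\pi_u(u+1,0)\le1/16$. Suppose that $\pi_u(i,j)\le1/4$ for all $j$. Then Lemma~\ref{lem:bisect}(b) and the inclusion $A_k^{<i}\subseteq A_k^{<i+1}$ give $\pi_u(i+1,0)\le1/4$. So an expiry stage has $j\ge1$. By Lemma~\ref{lem:bisect}(a), $\pi_u(i,j)\le2\pi_u(i,j-1)\le1/2$.

(b) Let $Z$ be the event $u\notin\cl(A_{k-m}\cup A_k^{<u})$, so that $\Pr[Z\mid\F_u]\le1/16$. If $u$ expires at stage $(i,j)$, then this is known at that stage, and $\Pr[Z\mid\F_{i,j}]\ge\pi_u(i,j)>1/4$. Summing over the countably many stages gives
\[
\tfrac14\Pr[u\text{ expires}\mid\F_u]\le\Pr[Z\mid\F_u]\le\tfrac1{16}.
\]

(c) At stage $(n+1,0)$ everything is known, so $\pi_u\le1/4$ forces $\pi_u=0$. Now use $A_{k-m}\subseteq A_k$.
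\end{proof}

\subsubsection{The Rank Lost to Expiries}

For $x\in\{s,t\}$, we follow a set $T(x)$ through time. At any moment it consists of
\begin{itemize}
\item the elements already put in $A_k$,
\item the live waived elements, and
\item the undecided elements of cost at most $x$.
\end{itemize}
Simultaneous expiries are processed one at a time, in order of index. Initially $T(x)$ has deficiency $D(x)$. At the end it has deficiency $\Delta_k$, by Lemma~\ref{lem:expiry}(c).

An expiry removes one element from $T(x)$. Let $R(x)$ be the number of expiries that lower the rank of $T(x)$.

Now consider the decision on an element $e$. If $X_e\le t$, then $e$ is put in $A_k$ or is waived, and if $X_e>t$, neither happens. So a decision never changes $T(t)$. It changes $T(s)$ only when $s<X_e\le t$, in which case it inserts $e$. Let $N$ be the number of insertions that raise the rank of $T(s)$. Comparing the initial and final deficiencies gives
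\begin{equation}\label{eq:books}
\Delta_k=D(t)+R(t),\qquad \Delta_k=D(s)+R(s)-N.
\end{equation}

\begin{lemma}\label{lem:release}
$\E[R(t)]\le g(2^m)\,\E[R(s)]$.
\end{lemma}
\begin{proof}
Suppose that $u$ expires at stage $(i,j)$. Let $B$ consist of $A_k^{<i}$ and the elements that are still live just after $u$ is removed. This set is known at stage $(i,j)$. The conditional probability that this expiry is counted in $R(x)$ is
\[
q(x)=\Pr\big[u\notin\cl(B\cup W_i(x))\mid\F_{i,j}\big].
\]
By \eqref{eq:contain}, $B\cup W_i(s)$ contains $A_{k-m}\cup A_k^{<i}$. Hence $q(s)\le\pi_u(i,j)\le1/2$, by Lemma~\ref{lem:expiry}(a). Lemma~\ref{lem:tail} now gives $q(t)\le g(2^m)q(s)$. Take expectations and sum over $u$ and $(i,j)$.
\end{proof}

\subsubsection{The Rank Gained from Insertions}

Write $N=N_A+N_U$, according to whether the inserted element is put in $A_k$ or is waived. Just before the decision on $e$, the set $T(s)$ contains $A_{k-m}\cup A_k^{<e}$, by \eqref{eq:contain}. So \eqref{eq:count} gives
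\begin{equation}\label{eq:NA}
N_A\le\Delta_{k-m}-\Delta_k.
\end{equation}

To bound $N_U$, we sort the waived elements by the cheapest level that is likely to span them. For a waived $u$, let $B_u$ consist of $A_k^{<u}$ and the elements that are live just before $u$ is waived. This set is determined by $\F_u$. For $-1\le c\le k$, define
\[
\ell_u(c)=\Pr\big[u\notin\cl(B_u\cup A_c)\mid\F_u\big],\qquad
L_c=\{u\text{ waived}:\ell_u(c)>1/2\}.
\]

\begin{lemma}\label{lem:L}
$\E|L_c|\le4\delta_c$.
\end{lemma}
\begin{proof}
Let $L'=\{u\in L_c:u\notin\cl(B_u\cup A_c)\}$. Membership of $u$ in $L_c$ is determined by $\F_u$, so $\E|L'|\ge\frac12\E|L_c|$.

If $u'<u$ are in $L'$ and $u'$ never expires, then $u'\in B_u$. Hence each member of $L'$ that never expires lies outside the closure of $A_c$ and the earlier such members. There are therefore at most $\Delta_c$ of them. By Lemma~\ref{lem:expiry}(b), the expected number of members of $L_c$ that expire is at most $\frac14\E|L_c|$. Altogether,
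\[
\tfrac12\E|L_c|\le\E|L'|\le\delta_c+\tfrac14\E|L_c|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:NU}
$\E[N_U]\le2\sum_{j\ge0}g(2^j)\,\delta_{k-m-1-j}$.
\end{lemma}
\begin{proof}
For a waived $u$, let $q_u(x)=\Pr[u\notin\cl(B_u\cup W_{u+1}(x))\mid\F_u]$. Given $\F_u$, the probability that $u$ is counted in $N_U$ is at most $q_u(s)$.

Let $c$ be the least integer $c\ge-1$ with $\ell_u(c)\le1/2$. Since $u$ failed the test in Step 2, this integer exists and is at most $\max\{-1,k-m\}$.

If $c=-1$, then $A_c=\emptyset$ and $\ell_u(c)$ is $0$ or $1$. So $u\in\cl(B_u)$ and $q_u(s)=0$.

Otherwise $0\le c\le k-m$ and $u\in L_{c-1}$. Since $u\notin A_k$, \eqref{eq:contain} gives $A_c\subseteq B_u\cup W_{u+1}(t_c)$. Thus $q_u(t_c)\le\ell_u(c)\le1/2$, and Lemma~\ref{lem:tail} gives $q_u(s)\le\frac12g(2^{k-m-c})$. Therefore
\[
\E[N_U]\le\sum_{c=0}^{k-m}\tfrac12\,g(2^{k-m-c})\,\E|L_{c-1}|.
\]
Apply Lemma~\ref{lem:L} and put $j=k-m-c$.
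\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recurrence}]
By \eqref{eq:books} and \eqref{eq:NA}, $R(s)\le\Delta_k+N\le\Delta_{k-m}+N_U$. Hence \eqref{eq:books} and Lemma~\ref{lem:release} give
\[
\delta_k=\E[D(t)]+\E[R(t)]\le\E[D(t)]+g(2^m)\big(\delta_{k-m}+\E[N_U]\big).
\]
Lemma~\ref{lem:NU} completes the proof.
\end{proof}

\subsection{The Competitive Ratio}

\begin{theorem}\label{thm:known}
Algorithm 1 buys a basis almost surely, and
\[
\E[\alg]\le\frac{16\,(2^m-1)\cdot2.05}{1-\eta}\cdot\opt.
\]
For $\kappa=0$ and $p=1$, we may take $m=4$, and the ratio is less than $495$.
\end{theorem}
\begin{proof}
For $K\ge0$, let $\Sigma_K=\sum_{k\le K}t_k\delta_k$, where $k$ ranges over all integers up to $K$. The negative indices contribute $rt_0=\opt/20$, so $\Sigma_K$ is finite. Since $D$ is nonincreasing, \eqref{eq:opt} gives
\[
\sum_{k\ge0}t_k\,\E[D(t_k)]\le2\sum_{k\ge0}\int_{t_{k-1}}^{t_k}\E[D(x)]\,dx\le2\,\opt.
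\]
Multiply Lemma~\ref{lem:recurrence} by $t_k$ and sum over $0\le k\le K$. Using $t_k=2^mt_{k-m}=2^{m+1+j}t_{k-m-1-j}$, we obtain
\[
\Sigma_K\le2.05\,\opt+g(2^m)\big(2^m+4\cdot2^mG\big)\Sigma_K=2.05\,\opt+\eta\,\Sigma_K.
\]
Thus $\Sigma:=\sum_{k\in\mathbb Z}t_k\delta_k\le2.05\,\opt/(1-\eta)$.

In particular $\delta_k\to0$, so $\bigcup_kA_k$ has full rank almost surely. The algorithm buys a maximal independent subset of this union, which is then a basis. Since $\delta_{k-m}=\delta_k$ for $k<0$, Lemma~\ref{lem:cost} gives
\[
\E[\alg]\le16\sum_{k\in\mathbb Z}t_k(\delta_{k-m}-\delta_k)=16(2^m-1)\Sigma.
\]

For $\kappa=0$ and $p=1$ we have $g(\lambda)=2^{1-\lambda}$ and $G=1+1+\frac12+\frac1{16}+\frac1{2048}+\dots<2.6$. With $m=4$, we get $\eta<16\cdot2^{-15}\cdot11.4<0.006$. The ratio is then less than $240\cdot2.05/0.994<495$.
\end{proof}

\subsection{Unknown Arrival Order}\label{sec:order}

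Algorithm 1 uses the order only to forecast the lower levels. A minimax argument, given in Appendix~\ref{app:proofs}, removes this dependence.

\begin{proposition}\label{prp:order}
Let $\alpha$ be the ratio in Theorem~\ref{thm:known}, and let $\varepsilon>0$. There is a randomized algorithm that is not told the order and is $(\alpha+\varepsilon)$-competitive for every fixed order.
\end{proposition}

Theorem~\ref{thm:main} and the upper bound in Theorem~\ref{thm:general} follow. The lower bound in Theorem~\ref{thm:general} is proved in Appendix~\ref{app:examples}.

\section{Correlated Rewards}\label{sec:rewards}

In this section the $X_e$ are rewards, and the algorithm selects an independent set. Let $V(x)=\{f\in[n]:X_f>x\}$, which includes rejected elements. The prophet's expected reward is
\[
\opt^+=\int_0^\infty\E[\rk(V(x))]\,dx<\infty.
\]
Let $A$ be the final accepted set, and define $q_e(x)=\Pr[e\in\cl(A^{<e}\cup V(x))\mid\F_e]$.

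\medskip
\noindent\textbf{Algorithm 2.} Accept $e$ if $X_e>0$, $e\notin\cl(A^{<e})$ and $q_e(4X_e)\le1/2$.
\medskip

This rule does not depend on the order of the future elements.

\begin{theorem}\label{thm:rewards-general}
Let $I=\int_1^\infty g(\lambda)\,d\lambda$. On a $(\kappa,p)$-instance with $\kappa>-1/p$, the expected reward of Algorithm 2 is at least $\opt^+/(8+4I)$.
\end{theorem}

For log-concave rewards, $I=1/\ln2$ and $8+4I<14$. This gives Theorem~\ref{thm:rewards}.

\begin{proof}
For a set $P$, let $\rho_P(x)=\rk(P\cup V(x))-\rk(P)$. By submodularity, $\rho_P(x)$ is nonincreasing in $P$. If $e\notin\cl(P)$, then adding $e$ to $P$ lowers $\rho_P(x)$ by one when $e\in\cl(P\cup V(x))$, and leaves it unchanged otherwise. Hence
\begin{equation}\label{eq:split}
\opt^+=\E\sum_{e\in A}\int_0^\infty q_e(x)\,dx+\int_0^\infty\E[\rho_A(x)]\,dx .
\end{equation}

\emph{The first term.} Let $e$ be accepted and put $y=4X_e$. For $\lambda\ge1$,
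\[
q_e(\lambda y)\le\Pr\Big[e\in\cl\big(A^{<e}\cup\{f\le e:X_f>y\}\cup\{f>e:X_f>\lambda y\}\big)\Bigm|\F_e\Big]\le\tfrac12g(\lambda).
\]
The second inequality is Lemma~\ref{lem:tail}: the event is increasing in the future rewards, and at $\lambda=1$ its probability is $q_e(y)\le1/2$. So $\int_0^\infty q_e(x)\,dx\le y(1+I/2)=(4+2I)X_e$.

\emph{The second term.} Fix $x>0$, and let $P_e=A^{<e}\cup\{f<e:X_f>x\}$. Call $e$ \emph{new} if it is rejected, $X_e>x$ and $e\notin\cl(P_e)$. By induction on $e$, the new elements together with $A$ span $V(x)$. So there are at least $\rho_A(x)$ new elements.

Whether $e$ is new is determined by $\F_e$, and a new $e$ has $q_e(4x)\ge q_e(4X_e)>1/2$. If a new $e$ does lie in $\cl(A^{<e}\cup V(4x))$, then $\rho_{P_{e+1}}(4x)=\rho_{P_e}(4x)-1$. The sets $P_e$ increase, so this happens at most $\rk(V(4x))$ times. Therefore $\E[\rho_A(x)]\le2\,\E[\rk(V(4x))]$.

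Integrating over $x$ bounds the second term of \eqref{eq:split} by $\opt^+/2$. Thus $\opt^+/2\le(4+2I)\,\E\sum_{e\in A}X_e$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For matroid constraints, log-concavity of the joint distribution is enough for constant-factor prophet inequalities, both for costs and for rewards. Neither identical distributions nor independence is needed. Several questions remain.

\begin{itemize}
\item What is the best constant for log-concave costs? We know only that it lies between $2$ and $500$.
\item Algorithm 1 evaluates nested conditional probabilities. Can a constant ratio be achieved in polynomial time, given an oracle for conditional sampling?
\item Does Theorem~\ref{thm:main} hold when the order may react to the algorithm's decisions?
\item Can posted prices achieve a constant ratio for correlated log-concave costs?
\end{itemize}

\appendix

\section{Background on Concave Measures}\label{app:background}

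\begin{fact}[Borell \cite{Bor74,Bor75}]\label{fct:borell}
Let $\nu$ be a probability measure on $\R^n$ whose support has an affine hull of dimension $h\ge1$. Then $\nu$ is log-concave if and only if it has a density $f$ on that hull with $-\ln f$ convex. For $\beta>0$, it is $(-1/\beta)$-concave if and only if it has a density $f$ on that hull with $f^{-1/(h+\beta)}$ convex.
\end{fact}

Point masses are $\kappa$-concave for all $\kappa\le0$. Directly from the definition, $\kappa$-concavity is preserved by linear maps and by conditioning on a convex set of positive measure. In particular, a coordinate of a $\kappa$-concave vector is constant or has a density.

It is also preserved by conditioning on the values of some coordinates. Almost every such conditional distribution is a point mass, or has density proportional to $f$ on an affine slice of dimension $h'\le h$. If $\kappa=0$, it is log-concave by Fact~\ref{fct:borell}. If $\kappa=-1/\beta$, it is $\kappa'$-concave for $\kappa'=-1/(\beta+h-h')\ge\kappa$. It is then $\kappa$-concave, because power means increase with the exponent.

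\section{Counterexamples}\label{app:examples}

\subsection{The Boundary $\kappa=-1/p$}

We use the equal-revenue distribution, which also underlies Lucier's example in \cite{LM22}. Let $L>1$ and $\varphi_i(z)=z^p$. Let $S_1=L^{1/p}$, and let $\Pr[S_2>z]=z^{-p}$ for $z\ge1$. By Fact~\ref{fct:borell} with $h=1$, the vector $S$ is $(-1/p)$-concave.

Here $X_1=L$ and $\Pr[X_2>x]=1/x$ for $x\ge1$. One of the two elements must be bought, and element $1$ arrives first. Since $\E[X_2]=\infty$, every algorithm pays at least $L$ in expectation. The prophet pays $1+\ln L$. Letting $L\to\infty$ completes the proof of Theorem~\ref{thm:general}.

\subsection{Uniform Marginals: Proposition~\ref{prp:limits}(a)}

Let $L\ge2$ be an integer and $n=L^2+1$. Let $X_1$ be uniform on $[1,2]$ and independent of the other costs. With probability $1/L$, all of $X_2,\dots,X_n$ equal a common uniform point of $[2L-2,2L]$. Otherwise, $X_j$ is $2L-2$ times the fractional part of $\xi+j/L^2$, for a common uniform $\xi\in[0,1)$. Each of $X_2,\dots,X_n$ is then uniform on $[0,2L]$.

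Accepting $X_1$ costs at least $1$, and rejecting it costs at least $(2L-2)/L\ge1$ in expectation. The prophet pays at most $2/L+2L/L^2=4/L$.

\subsection{Paths: Proposition~\ref{prp:limits}(b)}

Join two vertices by $h=n/2$ internally disjoint paths of two edges each, with independent exponential costs of mean $1$. The first edges of all the paths arrive before the second edges. We allow the algorithm to buy edges that it does not use.

Let $J\ne\emptyset$ be the set of first edges bought. Given $J$, completing a path costs at least $1/|J|$ in expectation. For $y=h^{-2/3}$, the cost of $J$ is at least $y|J|-\sum_e(y-X_e)^+$, where the sum is over all first edges. Hence
\[
\E[\alg]\ge\E\big[y|J|+1/|J|\big]-hy^2/2\ge2\sqrt y-hy^2/2=\tfrac32h^{-1/3}.
\]
On the other hand, $x-\ln(1+x)\ge\min\{x^2,x\}/4$ for $x\ge0$. So the prophet pays
\[
\int_0^\infty\big((1+x)e^{-x}\big)^h\,dx\le\sqrt{\pi/h}+4/h.
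\]

\section{Missing Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:bisect}}

Condition on $\F_{i-1}$. If $S_i$ is constant, no information is revealed, so (a) and (b) are trivial. Otherwise $Y_i$ is uniform on $[0,1]$, and each digit is a fair coin given the earlier ones. This gives (a). The digits determine $S_i$ almost surely, so (b) is L\'evy's martingale convergence theorem.

In either case, conditioning on $\F_{i,j}$ fixes $S_1,\dots,S_{i-1}$ and then restricts $S_i$ to an interval of positive conditional probability. So (c) follows from Appendix~\ref{app:background}. \qed

\subsection{Proof of Lemma~\ref{lem:tail}}

The claim is trivial for $i=n+1$, and it holds for $\lambda=1$ because $g(1)\ge1$. Otherwise, let $\nu$ be the conditional distribution of $(S_i,\dots,S_n)$, which is $\kappa$-concave on the orthant $O=\R_+^{n-i+1}$. Apply the functions $\varphi_f$ coordinatewise, and put
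\[
P=\{z\in O:\varphi(z)\in xQ\},\qquad P'=\{z\in O:\varphi(z)\in\lambda xQ\},\qquad\mu=\lambda^{1/p}.
\]
Thus $q(x)=\nu(P)\le1/2$ and $q(\lambda x)=\nu(P')$. We may assume $\nu(P')>0$.

If $z\in P'$, then $\varphi(z/\mu)\ge\varphi(z)/\lambda\in xQ$, so $z/\mu\in P$. Since $P$ is increasing,
\[
P\supseteq\mu^{-1}P'+(1-\mu^{-1})\,O,\qquad\text{and }\nu(O)=1.
\]

If $\kappa=0$, this gives $\nu(P)\ge\nu(P')^{1/\mu}$. Hence $\nu(P')\le\nu(P)^\mu\le2^{1-\mu}\nu(P)$.

If $\kappa<0$, put $a=\nu(P)^\kappa\ge2^{-\kappa}$. Then $a\le\mu^{-1}\nu(P')^\kappa+1-\mu^{-1}$, so
\[
\nu(P')^\kappa\ge\mu(a-1)\ge\mu(1-2^\kappa)\,a.
\]
Raising both sides to the power $1/\kappa$ gives $\nu(P')\le g(\lambda)\nu(P)$. \qed

\subsection{Proof of Corollary~\ref{cor:indep}}

Let $S_1,\dots,S_n$ be independent exponentials of mean $1$, and let $\varphi_i(z)=\inf\{x\ge0:H_i(x)\ge z\}$. The vector $S$ is log-concave, and $\varphi_i(S_i)$ has distribution function $F_i$.

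The hypothesis gives $H_i(\lambda^{1/d}x)\ge\lambda H_i(x)$ for $\lambda\ge1$ and $x>0$. Hence $\varphi_i(\lambda z)\le\lambda^{1/d}\varphi_i(z)$, and we have a $(0,1/d)$-instance. On seeing $X_i$, the algorithm draws $S_i$ from its conditional distribution given $X_i$. By independence, the resulting signals have the correct joint distribution.

For an MHR distribution, $H_i$ is convex with $H_i(0)=0$, so we may take $d=1$. \qed

\subsection{Proof of Proposition~\ref{prp:order}}

First suppose that the order is random, with a known distribution $w$, and is independent of $S$. Run Algorithm 1, with its probabilities conditioned on the identities and signals seen so far. We claim that Theorem~\ref{thm:known} still holds.

Generate the order from independent uniform variables $\xi_1,\dots,\xi_n$, where $\xi_i$ selects the $i$-th element from its conditional distribution given the earlier ones. In round $i$ of the analysis, reveal the digits of $\xi_i$ one at a time, and then bisect the arriving signal as before. Given the identities already revealed, $\xi_1,\dots,\xi_i$ carry no information about the later order or the signals. So the algorithm's probabilities are unchanged by this extra information.

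Each new digit is a fair coin, so parts (a) and (b) of Lemma~\ref{lem:bisect} hold for both halves of a round. In particular, an expiry can still occur only directly after a digit. At every stage the set of undecided elements is known, and their signals are conditionally $\kappa$-concave. So Lemma~\ref{lem:tail} holds as well. These are the only properties of the stages that Section~\ref{sec:cost} uses. Its proofs therefore apply with elements indexed by arrival time, and the expected cost is at most $\alpha\opt$.

Now consider the randomized algorithms that are not told the order and that, under every order, buy a basis almost surely at finite expected cost. Let $\mathcal K\subseteq\R_+^{n!}$ be the set of their vectors of expected costs. This set is nonempty and convex.

Suppose that no vector in $\mathcal K$ has all its coordinates below $(\alpha+\varepsilon)\opt$. By separation, some probability vector $w$ satisfies $\langle w,v\rangle\ge(\alpha+\varepsilon)\opt$ for all $v\in\mathcal K$. Apply the claim above to the mixture of $w$, with weight $1-\zeta$, and the uniform distribution, with weight $\zeta>0$. This mixture has full support, so we obtain a vector $v\in\mathcal K$ with $(1-\zeta)\langle w,v\rangle\le\alpha\opt$. For small $\zeta$ this is a contradiction. \qed

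\end{document}
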